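\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dive}{div}

\title{Sharp Quantitative Stability of the Moment Measure Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every centered probability measure $\mu$ on $\RR^d$ that is not supported on a hyperplane is the moment measure of a log-concave density $e^{-\psi_\mu}$. Bonnet and Rubinstein showed that, in $L^1$ and modulo translations, this density depends on $\mu$ with modulus of continuity $(W_1\log(1/W_1))^{1/2}$. Under the same hypotheses, we improve the modulus to $W_1^{2/3}$, and we show that this is optimal in every dimension $d\geq3$. More generally, we obtain the modulus $W_p^{2p/(p+2)}$ for $1\leq p\leq2$, again optimal for $d\geq3$. In particular, the dependence is Lipschitz with respect to $W_2$, and the semidiscrete approximation of the problem converges at first order.
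\end{abstract}

\tableofcontents

\section{Introduction}

A convex function $\psi\colon\RR^d\to\RR\cup\{\infty\}$ with $0<\int e^{-\psi}<\infty$ determines both a log-concave measure and a gradient map. The image of the first under the second,
\[
\mm(\psi):=(\nabla\psi)_\#(e^{-\psi(x)}\,dx),
\]
is its \emph{moment measure}. In the \emph{moment measure problem} (MMP), a measure $\mu$ is given and one solves $\mm(\psi)=\mu$. The problem comes from the theory of toric K\"ahler--Ricci solitons \cite{WZ,Don}, and its weak form was settled by Cordero-Erausquin--Klartag. They call $\psi$ \emph{essentially continuous} if it is lower semicontinuous and equals $\infty$ at $\mathcal H^{d-1}$-almost every boundary point of $\{\psi<\infty\}$. Finite convex functions have this property.

\begin{theorem}[{\cite[Proposition~1 and Theorem~2]{CK}}]\label{thm:CK}
The probability measures that are moment measures of essentially continuous convex functions are exactly those that are centered and not supported on a hyperplane. For each such $\mu$, an essentially continuous convex solution $\psi_\mu$ of the MMP is unique up to translation.
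\end{theorem}

We therefore compare solutions by means of
\[
D(\mu,\nu):=\min_{v\in\RR^d}\|e^{-\psi_\mu(\,\cdot\,)}-e^{-\psi_\nu(\,\cdot\,-v)}\|_{L^1(\RR^d)}.
\]
The minimum exists, since the norm is continuous in $v$, is at most $2$, and tends to $2$ at infinity. Moreover, $D$ satisfies the triangle inequality. Let $R,r$ be such that
\begin{equation}\label{eq:Rr}
R\geq\int\|y\|\,d\mu(y),\qquad 0<r\leq\inf_{\theta\in S^{d-1}}\int|\<\theta,y\>|\,d\mu(y).
\end{equation}
The main theorem of Bonnet--Rubinstein \cite[Theorem~1.3]{BR} states that, for $\mu\neq\nu$ as in Theorem~\ref{thm:CK},
\begin{equation}\label{eq:BR}
D(\mu,\nu)\lesssim_{d,R/r}\left[\frac{W_1(\mu,\nu)}{R}\log\left(1+\frac{R}{W_1(\mu,\nu)}\right)\right]^{1/2}.
\end{equation}
They leave open whether the exponent is optimal, and they observe faster convergence in their experiments. The present article shows that it is not optimal, and finds the optimal one for $d\geq3$.

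\paragraph{Notation.} We write $\alpha\lesssim_m\beta$ when $\alpha/\beta$ is bounded above in terms of $m$ alone. We denote by $W_p(\mu,\nu)\in[0,\infty]$ the infimum of $(\EE\|Y'-Y\|^p)^{1/p}$ over pairs of random vectors with laws $\mu$ and $\nu$. Matrices carry the Hilbert--Schmidt norm.

\subsection{Stability for the MMP}

\begin{theorem}\label{thm:main}
Let $\mu,\nu$ be centered probability measures on $\RR^d$, neither supported on a hyperplane, and let $R,r$ satisfy \eqref{eq:Rr}. For every $p\in[1,2]$,
\begin{equation}\label{eq:main}
D(\mu,\nu)\lesssim_{d,R/r}\left(\frac{W_p(\mu,\nu)}{R}\right)^{\frac{2p}{p+2}}.
\end{equation}
In particular,
\[
D(\mu,\nu)\lesssim_{d,R/r}\min\left\{\left(\frac{W_1(\mu,\nu)}{R}\right)^{2/3},\ \frac{W_2(\mu,\nu)}{R}\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d\geq3$. For small $\lambda>0$, there are centered probability measures $\mu_\lambda,\nu_\lambda$, each with $5\cdot2^{d-2}$ atoms in a fixed ball, that satisfy \eqref{eq:Rr} with $R,r$ depending only on $d$, and such that
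\[
W_p(\mu_\lambda,\nu_\lambda)\lesssim_d\lambda^{\frac{p+2}{p}}\quad(1\leq p\leq2),\qquad D(\mu_\lambda,\nu_\lambda)\gtrsim_d\lambda^2.
\]
Thus the right-hand side of \eqref{eq:main} cannot be replaced by any $o\big(W_p^{2p/(p+2)}\big)$.
\end{theorem}

Some remarks on these statements follow.
\begin{itemize}
\item The hypotheses, the distance $D$, and the parameters in the constant are those of \eqref{eq:BR}. No regularity and no moments beyond the first are assumed.
\item Measures of equal mass other than $1$ are covered too, because $\mm(\psi+c)=e^{-c}\mm(\psi)$.
\item Theorem~\ref{thm:main} holds in all dimensions, but we do not determine the best exponent when $d\leq2$ and $p<2$.
\end{itemize}

We prove Theorem~\ref{thm:main} by linearizing the MMP and estimating the solution $w$ of the adjoint equation with bounded right-hand side. Two estimates are needed, with the same weight $h\geq1$:
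\begin{itemize}
\item a pointwise estimate, $|w|\lesssim h$ (Proposition~\ref{prop:pointwise});
\item a gradient estimate, $\int h\|\nabla w\|^2\,d\mu\lesssim1$ (Proposition~\ref{prop:gradient}).
\end{itemize}
Together they bound $|w|^{1/2}w$ in $\dot H^1(\mu)$, and this is the origin of the exponent $2/3$.

\subsection{Numerical resolution}

The method of \cite{BR} replaces $\mu$ by a finitely supported measure $\nu$ and computes $\psi_\nu$. The case $p=2$ of Theorem~\ref{thm:main} bounds its error linearly in the mesh size.

\begin{corollary}
Let $\mu$ be as in Theorem~\ref{thm:main}, with compact support. Partition $\RR^d$ into cubes of side $\ell<r/\sqrt d$, and form $\nu$ by moving the mass of $\mu$ in each cube to its barycenter. Then $D(\mu,\nu)\lesssim_{d,R/r}\ell/R$.
\end{corollary}

\begin{proof}
The measure $\nu$ is centered, and $W_1(\mu,\nu)\leq W_2(\mu,\nu)\leq\sqrt d\,\ell<r$. By \eqref{eq:Rr}, $\nu$ is not supported on a hyperplane, so Theorem~\ref{thm:main} applies.
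\end{proof}

With $N$ atoms the error is thus $O(N^{-1/d})$, whereas \eqref{eq:BR} gives $O(N^{-1/(2d)}\sqrt{\log N})$. For $d=2$, this is the order observed, in other norms, in the first two test cases of \cite[section~5]{BR}.

\subsection{Relation to other work}

The proof of \eqref{eq:BR} rests on the stability of the Pr\'ekopa--Leindler inequality, due to Figalli--van Hintum--Tiba \cite{FHT}. By the same tool, Machado--Ramos \cite{MR} independently obtained the modulus $W_1^{1/2}$ for the problem on a compact domain. They also obtained H\"older bounds between $W_2$ distances, with exponents below $1/6$, for restricted classes of measures on $\RR^d$. A regularized problem was treated by Delalande--Farinelli \cite{DF}. Recently, Han--Zhu \cite[subsection~1.2]{HZ} proved the sharp bound $W_2(e^{-\psi_\mu},e^{-\psi_\nu})\leq(\kappa_0\kappa_1)^{-1/2}W_2(\mu,\nu)$ for centered solutions that are $\kappa_0$- and $\kappa_1$-strongly convex. That result concerns a different distance between solutions, and its hypothesis fails for every compactly supported $\mu$. To our knowledge, no improvement of \eqref{eq:BR} under its own hypotheses was known.

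For optimal transport with a fixed source, Lipschitz $L^2$ stability of Brenier potentials with respect to $W_2$ was obtained by OpenAI \cite{OAI}, Letrouit--Manole \cite{LM}, and Ruan \cite{Ruan}, for sources that are uniform on a convex body, compactly supported and log-concave, or strongly log-concave; see \cite{WW} for a weighted version. It fails for general log-concave sources \cite{LM}. With respect to $W_1$, the optimal exponent for the $L^2$ norm of the potentials is $1/2$ \cite{LMe}.

The strategy of linearizing and then estimating an adjoint problem is that of \cite{LM,HZ}. The sign of the trace term in Proposition~\ref{prop:gradient} also drives the Bochner estimates of \cite{HZ}, and that proposition can be viewed as a weighted relative of the coercivity estimates in both papers. The linearized operator was studied by Klartag \cite{Kla}. Lemma~\ref{lem:L1} follows from the $L^1$ stability of the Brascamp--Lieb inequality \cite[Theorem~1.1]{MR}; we include a short proof by H\"ormander's $L^2$ method. Proposition~\ref{prop:pointwise} uses the contact set argument of Aleksandrov--Bakelman--Pucci. Examples with few atoms were used in \cite{OAI} to show sharpness for Brenier maps.

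What is new here is the pair of estimates with the weight $h$, their interpolation, and the example behind Theorem~\ref{thm:sharp}. From \cite{BR} we use a growth estimate, and the continuity that follows from \eqref{eq:BR}.

\subsection{Outline}

Section~\ref{sec:linear} linearizes the MMP at smooth measures and bounds the variation of $D$ in terms of an adjoint problem. Section~\ref{sec:stability} contains the two estimates for that problem and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} by solving a family of semidiscrete problems explicitly.

\section{The linearized moment measure problem}\label{sec:linear}

We normalize the potentials in subsection~\ref{sub:normal}, introduce the linearized operator in subsection~\ref{sub:operator}, and differentiate along segments of measures in subsection~\ref{sub:duality}.

Fix $r\in(0,1]$. Let $\cM$ be the convex set of centered probability measures $\mu$ with
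\[
\int\|y\|\,d\mu\leq2,\qquad\inf_{\theta\in S^{d-1}}\int|\<\theta,y\>|\,d\mu\geq\frac r2 .
\]
In sections~\ref{sec:linear} and~\ref{sec:stability}, $\lesssim$ means $\lesssim_{d,r}$.

\subsection{Normalization of the potentials}\label{sub:normal}

\begin{lemma}\label{lem:normal}
There are $a,\delta,C_0>0$, depending only on $d$ and $r$, such that for every $\mu\in\cM$ some translate $\psi$ of $\psi_\mu$ satisfies
\begin{equation}\label{eq:normal}
\psi(x)\geq a\|x\|-C_0\ \text{ on }\RR^d,\qquad\psi\leq C_0\ \text{ on }B_\delta.
\end{equation}
\end{lemma}

\begin{proof}
The growth estimate \cite[Proposition~3.5]{BR} says that, under \eqref{eq:Rr}, some translate of $\psi_\mu$ is at least $\frac{r}{2\sqrt d}\|x\|-C_d-d\log R$. For $\mu\in\cM$, we may thus assume $\psi\geq a\|x\|-C$, with $a,C$ depending only on $d,r$. Then $\int_{\{\psi>C'\}}e^{-\psi}\leq e^{-C'/2}\int e^{-\psi/2}\leq1/2$ for some $C'\lesssim1$. The convex set $\{\psi\leq C'\}$ therefore has volume at least $e^{-C}/2$, and it lies in the ball of radius $(C+C')/a$ about the origin. By John's theorem it contains a ball of radius $\delta\gtrsim1$. Translate the center of this ball to the origin.
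\end{proof}

We always use this translate, and we set
\[
\varphi:=\psi^*,\qquad h:=\varphi+C_0+1.
\]
By \eqref{eq:normal}, $\varphi(y)\geq\delta\|y\|-C_0$. Since $\<x,\nabla\psi\>=\varphi(\nabla\psi)+\psi$, it follows that
\begin{equation}\label{eq:h}
h\geq1,\qquad\<x,\nabla\psi(x)\>\geq\delta\|\nabla\psi(x)\|-2C_0.
\end{equation}
Also, $1+\|x\|+|\psi|\lesssim\psi+C_0+1$ and $\int e^{-\psi/2}\lesssim1$, so that
\begin{equation}\label{eq:moments}
\int(1+\|x\|+|\psi|)^ke^{-\psi}\,dx\lesssim_{d,r,k}1\qquad(k\geq0).
\end{equation}

\subsection{Regular measures and the linearized operator}\label{sub:operator}

Let $Q=[-M,M]^d$. A centered probability measure is \emph{regular on $Q$} if it is supported in $Q$ and has a density $g\in C^\infty(Q)$ that is positive on the closed cube. A function $\varphi$ on $Q$, extended by $\infty$ outside $Q$, is \emph{admissible} if
\[
\varphi-\sum_{i=1}^d\sum_\pm\left(1\pm\frac{y_i}M\right)\log\left(1\pm\frac{y_i}M\right)\in C^\infty(Q)
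\]
and its restriction to the relative interior of each face of positive dimension, $Q$ included, has positive definite Hessian.

Up to a dilation, $Q$ is the anticanonical polytope of $X=(\mathbb{CP}^1)^d$, and admissible functions are the symplectic potentials of torus-invariant K\"ahler metrics on $X$. We use the following standard facts \cite{Apo,Don} about an admissible $\varphi$.
\begin{itemize}
\item The function $\psi=\varphi^*$ is smooth on $\RR^d$ and grows linearly. Its gradient is a diffeomorphism onto $\inter Q$, and $A:=(\nabla^2\varphi)^{-1}=\nabla^2\psi\circ\nabla\varphi$ is bounded.
\item The map $\nabla\psi$ extends to the moment map $X\to Q$, which identifies $C^\infty(Q)$ with the smooth invariant functions on $X$.
\item If $w\in C^\infty(Q)$, then $\varphi+\eps w$ is admissible for small $|\eps|$.
\end{itemize}
We also need Donaldson's version of the Wang--Zhu theorem, in the case of the cube.

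\begin{theorem}[{\cite[section~3, Theorem~2]{Don}}]
If $\mu=g\,dy$ is regular on $Q$, there is an admissible $\varphi$ such that
\begin{equation}\label{eq:MA}
e^{-(\<y,\nabla\varphi\>-\varphi)}\det\nabla^2\varphi=g\quad\text{in }\inter Q.
\end{equation}
\end{theorem}

Equation \eqref{eq:MA} says that $\mm(\varphi^*)=\mu$, so $\varphi^*$ is a translate of $\psi_\mu$ by Theorem~\ref{thm:CK}. Regularity serves only to justify computations: \emph{no constant below depends on $M$ or on bounds for $g$}.

Let $\mu\in\cM$ be regular. We pass freely between the variables $x\in\RR^d$ and $y=\nabla\psi(x)\in\inter Q$, under which $e^{-\psi}dx$ corresponds to $\mu$. For $w\in C^\infty(Q)$, the symbols $\nabla w$ and $\nabla^2w$ denote derivatives in $y$. Define
\[
Lw:=-\tr(A\nabla^2w)+\<y,\nabla w\>.
\]
Since $e^{-\psi}Lw=-\dive_x(e^{-\psi}\nabla w)$, an integration by parts in $x$ gives
\begin{equation}\label{eq:dirichlet}
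\int u\,Lw\,d\mu=\int\<A\nabla u,\nabla w\>\,d\mu\qquad(u,w\in C^\infty(Q)).
\end{equation}
Thus $L$ is the weighted Laplacian of the compact manifold $X$, with smooth positive weight $g$, acting on invariant functions. In particular, elliptic regularity and the Fredholm alternative apply to $L-1$. Linear functions belong to the kernel of $L-1$. The next lemma shows that they exhaust it, with a uniform estimate.

\begin{lemma}\label{lem:L1}
If $\mu\in\cM$ is regular on $Q$ and $w\in C^\infty(Q)$, then
\[
\min_{v\in\RR^d}\|w-\<v,\cdot\>\|_{L^1(\mu)}\lesssim\|(L-1)w\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $f=(L-1)w$ and $\bar w=\int w\,d\mu$, and put
\[
F:=w-\bar w,\qquad I:=\min_v\|F-\<v,y\>\|_{L^1(\mu)}.
\]
By \eqref{eq:dirichlet}, $\bar w=-\int f\,d\mu$ and $f$ is orthogonal to linear functions. Hence
\begin{equation}\label{eq:deficit}
\mathfrak d:=\int\<A\nabla w,\nabla w\>\,d\mu-\int F^2\,d\mu=\int Ff\,d\mu\leq I\|f\|_\infty.
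\end{equation}
Since $|\bar w|\leq\|f\|_\infty$, it suffices to show that $I^2\lesssim\mathfrak d$.

The functions $-\Delta k+\<\nabla\psi,\nabla k\>$, with $k=k(x)\in C_c^\infty(\RR^d)$, are dense in the mean-zero subspace of $L^2(e^{-\psi}dx)$; see \cite{CFM}. Choose $k_n$ so that the corresponding functions $F_n$ converge to $F$. Derivatives of $k_n$ are taken in $x$. Bochner's formula and an integration by parts give
\begin{align*}
\int F_n^2\,d\mu&=\int\big(\|\nabla^2k_n\|^2+\<A\nabla k_n,\nabla k_n\>\big)\,d\mu,\\
2\int FF_n\,d\mu&=2\int\<A\nabla w,\nabla k_n\>\,d\mu\leq\int\big(\<A\nabla w,\nabla w\>+\<A\nabla k_n,\nabla k_n\>\big)\,d\mu.
\end{align*}
Subtracting, we get $\limsup_n\int\|\nabla^2k_n\|^2\,d\mu\leq\mathfrak d$.

Let $v_n=\int\nabla k_n\,d\mu$ and $U_n=\nabla k_n-v_n$. The Poincar\'e constant of a log-concave probability measure is at most a universal multiple of its second moment \cite{KLS,Bob}. By \eqref{eq:moments}, this gives $\|U_n\|_{L^2(\mu)}\lesssim\|\nabla^2k_n\|_{L^2(\mu)}$. Using \eqref{eq:h} and integrating by parts,
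\begin{align*}
\delta\int\|y\|\,\|U_n\|\,d\mu&\leq\int(\<x,\nabla\psi\>+2C_0)\|U_n\|\,e^{-\psi}dx\\
&=\int\big((d+2C_0)\|U_n\|+\<x,\nabla\|U_n\|\>\big)e^{-\psi}dx\lesssim\|\nabla^2k_n\|_{L^2(\mu)}.
\end{align*}
Now $F_n-\<v_n,y\>=-\Delta k_n+\<y,U_n\>$, so $I\lesssim\|F-F_n\|_{L^1(\mu)}+\|\nabla^2k_n\|_{L^2(\mu)}$. Letting $n\to\infty$ yields $I^2\lesssim\mathfrak d$.
\end{proof}

\subsection{Duality along segments}\label{sub:duality}

\begin{proposition}\label{prop:duality}
Let $\mu_0,\mu_1\in\cM$ be regular on $Q$, let $\mu_t=(1-t)\mu_0+t\mu_1$, and let $L_t$ be the operator associated with $\mu_t$. For every $t\in(0,1)$,
\[
\limsup_{s\to0}\frac{D(\mu_{t+s},\mu_t)}{|s|}\leq\sup\left\{\int w\,d(\mu_1-\mu_0)\ \Big|\ w\in C^\infty(Q),\ \|(L_t-1)w\|_\infty\leq1\right\}.
\]
\end{proposition}

\begin{proof}
Let $g_t$ be the density of $\mu_t$, and write $\psi=\psi_{\mu_t}$ and $L=L_t$. For a small invariant function $k\in C^{2,1/2}(X)$, a vector $b\in\RR^d$, and small $s$, consider
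\[
\mathcal F(k,b,s):=\log\frac{g_{t+s}(\nabla(\psi+k))}{g_t(\nabla\psi)}+\log\frac{\det\nabla^2(\psi+k)}{\det\nabla^2\psi}+k-\<b,\nabla(\psi+k)\>,
\]
where derivatives are in $x$. Here $\nabla(\psi+k)$ is a moment map, and the ratio of determinants is a ratio of volume forms on $X$. So $\mathcal F$ is a smooth map into the invariant functions of class $C^{0,1/2}(X)$, and $\mathcal F(0,0,0)=0$.

Differentiating the identity $\log g_t(\nabla\psi)+\log\det\nabla^2\psi+\psi=0$ in $x$, one finds that the derivative of $\mathcal F$ in $(k,b)$ at the origin is
\[
(k,b)\mapsto-(L-1)k-\<b,y\>.
\]
By Lemma~\ref{lem:L1} and the Fredholm alternative, this is an isomorphism once $k$ is required to be $L^2(\mu_t)$-orthogonal to the linear functions of $y$. The implicit function theorem provides a smooth curve $(k_s,b_s)$ through the origin with $\mathcal F(k_s,b_s,s)=0$. This equation means that
\[
\mm(\psi+k_s)=g_{t+s}(y)\,e^{-\<b_s,y\>}\,dy.
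\]
This measure and $\mu_{t+s}$ are both centered, so $b_s$ and $0$ are both critical points of the strictly convex function $b\mapsto\int e^{-\<b,y\>}d\mu_{t+s}$. Therefore $b_s=0$, and $\psi+k_s$ is a translate of $\psi_{\mu_{t+s}}$. The derivative $u:=\partial_sk_s|_{s=0}$ solves
\[
(L-1)u=(g_1-g_0)/g_t,
\]
and hence belongs to $C^\infty(Q)$. Comparing $\psi+k_s$ with $\psi(\,\cdot\,+sv)$, we obtain
\[
\limsup_{s\to0}\frac{D(\mu_{t+s},\mu_t)}{|s|}\leq\min_v\|u-\<v,y\>\|_{L^1(\mu_t)}.
\]

By Hahn--Banach, the right-hand side is the supremum of $\int uf\,d\mu_t$ over functions $f$ with $|f|\leq1$ that are orthogonal to linear functions. We may restrict to $f\in C^\infty(Q)$. Indeed, approximate $f$ almost everywhere by smooth functions bounded by $1$, subtract their projections onto the linear functions (which tend to zero uniformly on $Q$), and rescale. Each smooth $f$ of this kind equals $(L-1)w$ for some $w\in C^\infty(Q)$, and then
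\[
\int uf\,d\mu_t=\int w\,(L-1)u\,d\mu_t=\int w\,d(\mu_1-\mu_0).\qedhere
\]
\end{proof}

\section{Stability estimate for the MMP}\label{sec:stability}

We prove the pointwise estimate in subsection~\ref{sub:pointwise} and the gradient estimate in subsection~\ref{sub:gradient}. Theorem~\ref{thm:main} is deduced in subsection~\ref{sub:proof}.

In the first two subsections, $\mu\in\cM$ is regular on $Q$, and $w\in C^\infty(Q)$ satisfies
\begin{equation}\label{eq:w}
f:=(L-1)w,\qquad|f|\leq1,\qquad\|w\|_{L^1(\mu)}\lesssim1.
\end{equation}
By Lemma~\ref{lem:L1}, the last condition can always be arranged by subtracting a linear function from $w$. We introduce the bounded functions
\[
V:=\nabla w,\qquad z:=\<y,\nabla w\>-w,\qquad S:=A^{1/2}\,\nabla^2w\,A^{1/2}.
\]
The matrix $S$ is symmetric, and the equation for $w$ reads
\begin{equation}\label{eq:trace}
\tr S=z-f.
\end{equation}
Both estimates come from the deformation $\varphi_\eps:=\varphi+\eps w$, $\psi_\eps:=\varphi_\eps^*$. With $x=\nabla\varphi(y)$, one has
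\begin{equation}\label{eq:deform}
\nabla\varphi_\eps(y)=x+\eps V,\qquad\<y,\nabla\varphi_\eps(y)\>-\varphi_\eps(y)=\psi(x)+\eps z,
\end{equation}
and, by \eqref{eq:MA},
\begin{equation}\label{eq:J}
e^{-\psi(x)-\eps z}\det\nabla^2\varphi_\eps(y)=J_\eps(y)\,g(y),\qquad J_\eps:=e^{-\eps z}\det(\mathrm{Id}+\eps S).
\end{equation}

\subsection{Pointwise estimate}\label{sub:pointwise}

Here we take $\eps$ of order one, so $\varphi_\eps$ need not be convex. The point is that the moment measure of $\psi_\eps$ is nevertheless dominated by a multiple of $\mu$.

\begin{proposition}\label{prop:pointwise}
Under \eqref{eq:w}, one has $|w|\lesssim h$ on $Q$.
\end{proposition}

\begin{proof}
Let $|\eps|\leq1$. At each point of $\partial Q$, the derivative of $\varphi_\eps$ in the direction of the origin is $-\infty$. Hence the maximum in
\[
\psi_\eps(x')=\max_{y\in Q}\big(\<x',y\>-\varphi_\eps(y)\big)
\]
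is attained only at interior points $y$. At such a point, $x'=\nabla\varphi_\eps(y)$, and $y$ belongs to
\[
\Gamma_\eps:=\{y\in\inter Q\mid\mathrm{Id}+\eps S(y)\geq0\}.
\]
For almost every $x'$, the maximizer is unique and equals $\nabla\psi_\eps(x')$. On $\Gamma_\eps$, the inequality $1+s\leq e^s$, applied to the eigenvalues of $\eps S$, combines with \eqref{eq:trace} to give
\[
0\leq J_\eps\leq e^{\eps(\tr S-z)}=e^{-\eps f}\leq e.
\]
The area formula for $\nabla\varphi_\eps$ on $\Gamma_\eps$, together with \eqref{eq:deform} and \eqref{eq:J}, now yields
\begin{equation}\label{eq:domination}
\int|w(\nabla\psi_\eps)|\,e^{-\psi_\eps}dx'\leq\int_{\Gamma_\eps}|w|\,J_\eps\,d\mu\leq e\|w\|_{L^1(\mu)}.
\end{equation}

The function $\eps\mapsto\psi_\eps(x')$ is Lipschitz. Its derivative is $-w(\nabla\psi_\eps(x'))$ whenever the maximizer is unique, hence for almost every $(\eps,x')$. Integrating \eqref{eq:domination} in $\eps$, we get
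\begin{equation}\label{eq:close}
\|e^{-\psi_\eps}-e^{-\psi}\|_{L^1(\RR^d)}\leq e\,|\eps|\,\|w\|_{L^1(\mu)}\lesssim|\eps|.
\end{equation}

Suppose that $\psi_\eps(0)>C_0+1$. By convexity, $\psi_\eps>C_0+1$ on a half of $B_\delta$, where $\psi\leq C_0$. The left-hand side of \eqref{eq:close} is then at least $\frac12|B_\delta|e^{-C_0}(1-e^{-1})$. Consequently there is $\eps_0\in(0,1]$, depending only on $d,r$, such that $\psi_{\pm\eps_0}(0)\leq C_0+1$. This means that $-\varphi\mp\eps_0w\leq C_0+1$ on $Q$, that is, $\eps_0|w|\leq h$.
\end{proof}

\subsection{Weighted gradient estimate}\label{sub:gradient}

We now take $\eps$ small and compute the second derivative of one integral in two ways.

\begin{proposition}\label{prop:gradient}
Under \eqref{eq:w}, one has $\int h\,\|\nabla w\|^2\,d\mu\lesssim1$.
\end{proposition}

\begin{proof}
Let $\Lambda=2/a^2$, and fix $T>C_0$ by $\Lambda(T-C_0)^2=8d(\Lambda+1)$. Set
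\[
\eta(x,s):=\Lambda(s+T)^2-\|x\|^2,\qquad\tau:=\psi+T.
\]
By \eqref{eq:normal}, $\tau\geq a\|x\|+T-C_0$. Therefore
\begin{equation}\label{eq:eta}
1+\|x\|+|\psi|\lesssim\tau,\qquad4d(\Lambda+1)\leq\tfrac12\Lambda\tau^2\leq\eta(x,\psi)\leq\Lambda\tau^2.
\end{equation}
For small $|\eps|$ the function $\varphi_\eps$ is admissible, and we define
\[
H(\eps):=\int\eta(x,\psi_\eps)\,\big(\<x,\nabla\psi_\eps\>-\psi_\eps+C_0+1\big)\,e^{-\psi_\eps}dx.
\]
The middle factor is $(h+\eps w)\circ\nabla\psi_\eps$. The differentiations under the integral sign below are justified by \eqref{eq:moments} and the boundedness of $h,w,V,z,S$.

\emph{First computation.} Changing variables by $\nabla\varphi_\eps$ and using \eqref{eq:deform} and \eqref{eq:J},
\[
H(\eps)=\int\eta(x+\eps V,\psi+\eps z)\,(h+\eps w)\,J_\eps\,d\mu.
\]
By \eqref{eq:trace}, $J_\eps=1-\eps f+\frac{\eps^2}2(f^2-\|S\|^2)+O(\eps^3)$. Hence, with $\eta=\eta(x,\psi)$,
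\begin{equation}\label{eq:first}
\begin{split}
H''(0)={}&-\int h\,\big(2\|V\|^2-2\Lambda z^2+\eta\|S\|^2\big)\,d\mu\\
&+\int\Big(4\big(\Lambda\tau z-\<x,V\>\big)(w-hf)+\eta\,(hf^2-2wf)\Big)\,d\mu.
\end{split}
\end{equation}

\emph{Second computation.} Given a polynomial $\zeta(x,s)$, let $P=\sum_{j\geq0}\partial_s^j\zeta$, so that $P-\partial_sP=\zeta$. The divergence of $x\,P(x,\psi_\eps)e^{-\psi_\eps}$ has integral zero, which gives
\begin{equation}\label{eq:ibp}
\int\zeta(x,\psi_\eps)\big(\<x,\nabla\psi_\eps\>-\psi_\eps+C_0+1\big)e^{-\psi_\eps}dx=\int\tilde\zeta(x,\psi_\eps)\,e^{-\psi_\eps}dx,
\end{equation}
where $\tilde\zeta:=d\cdot P+\<x,\nabla_xP\>+(C_0+1-s)\zeta$. Apply this with $\zeta=\eta$, and let $\beta:=\tilde\eta-\partial_s\tilde\eta$. This is a cubic polynomial whose coefficients depend only on $d,r$. Since $\partial_\eps\psi_\eps=-w(\nabla\psi_\eps)$,
\[
H'(\eps)=\int\beta(x,\psi_\eps)\,w(\nabla\psi_\eps)\,e^{-\psi_\eps}dx=\int\beta(x+\eps V,\psi+\eps z)\,w\,J_\eps\,d\mu.
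\]
Differentiating once more, with $\beta$ and its derivatives evaluated at $(x,\psi)$,
\begin{equation}\label{eq:second}
H''(0)=\int w\,\big(\<\nabla_x\beta,V\>+z\,\partial_s\beta-f\beta\big)\,d\mu.
\end{equation}

\emph{Conclusion.} Equate \eqref{eq:first} and \eqref{eq:second}. Using $|f|\leq1$, \eqref{eq:eta}, and the bound $|w|\lesssim h$ of Proposition~\ref{prop:pointwise}, we obtain
\[
\int h\,\big(2\|V\|^2-2\Lambda z^2+\eta\|S\|^2\big)\,d\mu\lesssim\int h\,\tau^3\,(1+\|V\|+|z|)\,d\mu.
\]
By \eqref{eq:trace}, $\|S\|^2\geq(z-f)^2/d\geq(z^2/2-1)/d$. So \eqref{eq:eta} gives $\eta\|S\|^2\geq2(\Lambda+1)z^2-\Lambda\tau^2$, and thus
\[
\int h\,(\|V\|^2+z^2)\,d\mu\lesssim\int h\,\tau^3\,(1+\|V\|+|z|)\,d\mu.
\]
The left-hand side is finite, so Young's inequality bounds it by a multiple of $\int h\tau^6\,d\mu$. Finally, $\int h\tau^6\,d\mu\lesssim1$ by \eqref{eq:ibp}, with $\eps=0$ and $\zeta=(s+T)^6$, and \eqref{eq:moments}.
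\end{proof}

As $h\geq1$, the two propositions imply that every $w$ satisfying \eqref{eq:w} obeys
\begin{equation}\label{eq:key}
\int(1+|w|)\,\|\nabla w\|^2\,d\mu\lesssim1.
\end{equation}

\subsection{Proof of the main estimate}\label{sub:proof}

To use \eqref{eq:key} along the segments of a transport plan, we need a measure that charges those segments. We therefore join both $\mu$ and $\nu$ to the time average of the interpolation between them. Fix $p\in[1,2]$, and let
\[
q:=\frac{p+2}{2p}\in\left[1,\tfrac32\right],\qquad\text{so that}\quad\frac1{pq}+\frac1{2q}=1.
\]

\begin{lemma}\label{lem:regular}
Let $Y,Y'$ be random vectors with laws $\mu,\nu$. Let $Y_s=(1-s)Y+sY'$ and $\bar\mu=\int_0^1\mathrm{Law}(Y_s)\,ds$. If $\mu,\nu,\bar\mu$ belong to $\cM$ and are regular on the same cube, then
\[
D(\mu,\nu)\lesssim\|Y'-Y\|_{L^p}^{1/q}.
\]
\end{lemma}

\begin{proof}
By symmetry and the triangle inequality, it is enough to bound $D(\mu,\bar\mu)$. Let $\mu_t=(1-t)\mu+t\bar\mu$. Fix $t\in(0,1)$ and $w\in C^\infty(Q)$ with $\|(L_t-1)w\|_\infty\leq1$. Since $\mu$ and $\bar\mu$ are centered, subtracting a linear function from $w$ does not change $\int w\,d(\bar\mu-\mu)$. We may thus assume that \eqref{eq:key} holds for $w$ and $\mu_t$. Put
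\[
G:=\int_0^1\big(|w|^{q-1}\|\nabla w\|\big)(Y_s)\,ds.
\]
Since $0\leq2q-2\leq1$ and $\bar\mu\leq\mu_t/t$,
\[
\EE\,G^2\leq\int|w|^{2q-2}\|\nabla w\|^2\,d\bar\mu\leq\frac1t\int(1+|w|)\|\nabla w\|^2\,d\mu_t\lesssim\frac1t.
\]
Real numbers satisfy $|\alpha-\alpha'|^q\leq2^{q-1}\big||\alpha|^{q-1}\alpha-|\alpha'|^{q-1}\alpha'\big|$. Differentiating $|w|^{q-1}w$ along the segment from $Y$ to $Y_s$, we deduce that
\[
|w(Y_s)-w(Y)|^q\leq2^{q-1}q\,\|Y'-Y\|\,G\qquad(0\leq s\leq1).
\]
H\"older's inequality then gives
\[
\int w\,d(\bar\mu-\mu)=\EE\int_0^1\big(w(Y_s)-w(Y)\big)\,ds\lesssim\|Y'-Y\|_{L^p}^{1/q}\,\|G\|_{L^2}^{1/q}\lesssim t^{-1/2}\,\|Y'-Y\|_{L^p}^{1/q}.
\]
The function $t\mapsto D(\mu,\mu_t)$ is continuous on $[0,1]$ by \eqref{eq:BR}. By Proposition~\ref{prop:duality}, its upper Dini derivative at every $t\in(0,1)$ is at most a multiple of $t^{-1/2}\|Y'-Y\|_{L^p}^{1/q}$. The lemma follows by integration in $t$.
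\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\psi$ by $\psi(\,\cdot\,/R)+d\log R$ pushes $\mm(\psi)$ forward by $y\mapsto y/R$ and preserves $L^1$ distances between densities. So we may assume $R=1$, and then $r\leq1$. Since $D\leq2$, we may also assume $0<W_p(\mu,\nu)\leq r/8$. Choose $Y,Y'$ with laws $\mu,\nu$ and $\|Y'-Y\|_{L^p}\leq2W_p(\mu,\nu)$.

Let $E_n=\{\|Y\|\leq n,\ \|Y'\|\leq n\}$. Let $Z$ be an independent centered random vector with a smooth compactly supported density, and set
\[
Y^n:=Y\mathbf 1_{E_n}-\EE[Y\mathbf 1_{E_n}]+Z/n,\qquad Y'^n:=Y'\mathbf 1_{E_n}-\EE[Y'\mathbf 1_{E_n}]+Z/n.
\]
These vectors take values in some cube $Q_n=[-M_n,M_n]^d$ with $M_n\geq1$. On an independent event of probability $1/(2nM_n)$, replace both of them by one and the same independent uniform point of $Q_n$. The modified vectors satisfy
\[
Y^n\to Y\ \text{ and }\ Y'^n\to Y'\ \text{ in }L^1,\qquad\limsup_{n\to\infty}\|Y'^n-Y^n\|_{L^p}\leq2W_p(\mu,\nu).
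\]
The three associated measures $\mu^n,\nu^n,\bar\mu^n$ are centered. Each has a density on $Q_n$ that is the sum of a nonnegative smooth function and a positive constant, so each is regular on $Q_n$. For large $n$, all three lie within $W_1$-distance $r/2$ of $\mu$. They therefore belong to $\cM$, because $\|y\|$ and $|\<\theta,y\>|$ are $1$-Lipschitz.

Lemma~\ref{lem:regular} gives $\limsup_nD(\mu^n,\nu^n)\lesssim W_p(\mu,\nu)^{1/q}$. By \eqref{eq:BR}, $D(\mu,\mu^n)\to0$ and $D(\nu,\nu^n)\to0$. Since $1/q=2p/(p+2)$, this proves \eqref{eq:main}.
\end{proof}

\section{Sharpness in the semidiscrete MMP}\label{sec:sharp}

Let $d\geq3$. We construct piecewise affine potentials for which one group of Laguerre cells forms a tube of width of order $\lambda$. Its atoms carry mass of order $\lambda^2$. We will see that moving them by a distance of order $\lambda$ changes the potential on the large cells by an amount of order $\lambda^2$.

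\subsection{An explicit family of solutions}

For $0<\alpha<\beta$ and $\theta>0$, let
\begin{equation}\label{eq:example}
\psi(x):=c+\sum_{i=3}^d|x_i|+\max\big\{|x_1|-\alpha,\ |x_2|+\alpha,\ \beta+\theta|x_3|\big\},
\end{equation}
where $c$ is chosen so that $\int e^{-\psi}=1$. Let $\Omega_1,\Omega_2,\Omega_0$ be the regions where the maximum is attained by the first, second, and third term. On them, $\nabla\psi$ takes the respective values
\[
(\pm1,0,\pm1,\dots,\pm1),\qquad(0,\pm1,\pm1,\dots,\pm1),\qquad(0,0,\pm(1+\theta),\pm1,\dots,\pm1).
\]
By symmetry, $\mm(\psi)$ distributes the mass $m_i:=\int_{\Omega_i}e^{-\psi}$ equally among the points of the corresponding group.

\begin{lemma}\label{lem:masses}
Let $\sigma=\theta/(1+\theta)$ and $b=\beta+\sigma$. Then
\[
m_0:m_1:m_2=(b^2+\sigma^2-\alpha^2):(1+b-\alpha):(1+b+\alpha).
\]
\end{lemma}

\begin{proof}
Fix $x_3,\dots,x_d$, and let $\ell=\beta+\theta|x_3|$, so that $\ell>\alpha$. The slice of $\Omega_0$ is the rectangle $|x_1|\leq\ell+\alpha$, $|x_2|\leq\ell-\alpha$. The slice of $\Omega_1$ is given by $u:=|x_1|-\alpha\geq\ell$ and $|x_2|\leq u-\alpha$. The slice of $\Omega_2$ is given by $u:=|x_2|+\alpha\geq\ell$ and $|x_1|\leq u+\alpha$. The integrals of $e^{-\max\{\cdots\}}$ over these three slices are
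\[
4(\ell^2-\alpha^2)e^{-\ell},\qquad4(1+\ell-\alpha)e^{-\ell},\qquad4(1+\ell+\alpha)e^{-\ell}.
\]
It remains to average in $x_3$ against the probability density proportional to $e^{-(1+\theta)|x_3|}$. Under this density, $\ell$ has mean $b$ and variance $\sigma^2$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $j\in\{5,6\}$ and small $\lambda>0$, define
\[
b_j=j\lambda,\qquad\alpha_j=\lambda(1+b_j),\qquad\sigma_j=\sqrt{36\lambda^2(1+b_j)+\alpha_j^2-b_j^2},
\]
and let $\beta_j=b_j-\sigma_j$ and $\theta_j=\sigma_j/(1-\sigma_j)$. As $\lambda\to0$,
\[
\alpha_j/\lambda\to1,\qquad\theta_j/\lambda\to\sqrt{37-j^2},\qquad\beta_j/\lambda\to j-\sqrt{37-j^2}>1.
\]
So $0<\alpha_j<\beta_j$ and $\theta_j>0$ for small $\lambda$. Let $\psi_j$ be the corresponding function \eqref{eq:example}, with normalizing constant $c_j$, and set $\mu_\lambda=\mm(\psi_5)$ and $\nu_\lambda=\mm(\psi_6)$. By Lemma~\ref{lem:masses}, for both values of $j$,
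\[
m_0:m_1:m_2=36\lambda^2:(1-\lambda):(1+\lambda).
\]
The two measures therefore differ only in the position of the atoms of total mass $m_0\leq18\lambda^2$, and
\[
W_p(\mu_\lambda,\nu_\lambda)\leq|\theta_5-\theta_6|\,m_0^{1/p}\lesssim_d\lambda^{1+2/p}.
\]
Both measures have $5\cdot2^{d-2}$ atoms in a fixed ball. As $\lambda\to0$, both converge to the uniform measure on the first two groups of points, which is centered and spans $\RR^d$. Hence \eqref{eq:Rr} holds with $R,r$ depending only on $d$.

Let $v=v_\lambda$ attain the minimum in $\|e^{-\psi_5}-e^{-\psi_6(\,\cdot\,-v)}\|_{L^1}$. The densities $e^{-\psi_5}$ and $e^{-\psi_6}$ converge in $L^1$ to the same probability density. That density stays at a positive $L^1$ distance from its translates by vectors bounded away from zero, so $v_\lambda\to0$.

Let $\mathbf e=e_3+\dots+e_d$. Consider the four balls of radius $1/2$ centered at $3(\pm e_1+\mathbf e)$ and $3(\pm e_2+\mathbf e)$. For small $\lambda$, the function $\psi_5-\psi_6(\,\cdot\,-v)$ is constant on each of them. Since $\alpha_6-\alpha_5=\lambda^2$, its four values are
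\[
c_5-c_6+\lambda^2+\<\pm e_1+\mathbf e,v\>\qquad\text{and}\qquad c_5-c_6-\lambda^2+\<\pm e_2+\mathbf e,v\>.
\]
The sum of the first two minus the sum of the last two is $4\lambda^2$. One of the four values thus has absolute value at least $\lambda^2$. On these balls, $\psi_5$ and $\psi_6(\,\cdot\,-v)$ are bounded in terms of $d$. We conclude that $D(\mu_\lambda,\nu_\lambda)\gtrsim_d\lambda^2$.
\end{proof}

\end{document}
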